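\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}\def\E{\mathbb{E}}\def\P{\mathbb{P}}
\def\cC{\mathcal{C}}\def\cF{\mathcal{F}}\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}\def\cL{\mathcal{L}}\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}\def\cU{\mathcal{U}}\def\cX{\mathcal{X}}\def\cY{\mathcal{Y}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cech}{\v{C}ech }

\title{Maximally persistent cycles in Coulomb gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For independent random points, the largest death/birth ratio of a $k$-cycle grows like $(\log n/\log\log n)^{1/k}$, and this law was predicted to extend to repulsive point processes. We show that the Coulomb gas obeys a different law at every inverse temperature $\beta$. In the plane, the largest ratio $\Pi_1(n)$ in the \cech filtration satisfies
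$$\frac{\Pi_1(n)}{\sqrt{\log n}}\longrightarrow \frac{4}{\sqrt{\pi\beta(2\log 2-1)}}$$
in probability. The limit is universal, in that it does not depend on the confining potential. The extremal cycle is a round circle of particles with an asymptotically empty region on each side. These results cover the eigenvalues of Ginibre and random normal matrices. For all $d\ge2$ and $1\le k\le d-1$ we also find the exact order of the maximal persistence in $\R^d$, for both the \cech and the Vietoris--Rips filtration. There are three regimes, according to whether $d-k$ is one, two, or larger.
\end{abstract}

\maketitle

\section{Introduction}

A geometric complex turns a cloud of points into a topological space by joining points that are close to each other. As the scale grows, cycles appear and are later filled in, and persistent homology records a birth radius and a death radius for each of them. In topological data analysis, a cycle whose death radius is many times its birth radius is read as a feature of the data. This reading needs a benchmark: how large a ratio should we expect from a sample that has no features?

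For independent points the benchmark is known. Bobrowski, Kahle and Skraba \cite{BKS} proved that for a Poisson process of intensity $n$ in a cube, the largest ratio $\Pi_k(n)$ in degree $k$ is of order $(\log n/\log\log n)^{1/k}$. Bobrowski and Skraba \cite{BS} recently sharpened this to a law of large numbers for the \cech filtration, with a constant that does not depend on the sampling density.

Many point clouds, such as positions of particles or eigenvalues of matrices, consist of points that repel each other. It was predicted in \cite{BKS} that the same law holds for more general processes, in particular weakly sub-Poisson ones. Some non-degeneracy is needed, since a slightly perturbed lattice produces only bounded ratios. The real test is a process such as the Ginibre ensemble, which is weakly sub-Poisson and in which every finite pattern occurs with positive probability.

In this paper we solve the problem for the Coulomb gas, the basic model of long-range repulsion, in every dimension and at every temperature. The Ginibre ensemble is one special case. The Poisson law fails for all of these gases, and by a power of $\log n$. In the plane we prove that
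\[
\Pi_1(n)=(1+o(1))\,4\,\sqrt{\frac{\log n}{\pi\beta(2\log2-1)}}
\]
with high probability, whatever the confining potential. Thus the planar Coulomb gases at a given temperature form a universality class for extreme persistence, distinct from the class of independent samples. We also identify the configuration that creates the extremal cycle. In higher dimensions we determine $\Pi_k(n)$ up to a constant factor. The precise statements are in Section \ref{sec:main}.

In a Poisson process the cost of a cycle is governed by its number of points. In a Coulomb gas it is governed by electrostatic energy, so we need different isoperimetric inequalities. Lemma \ref{lem:scales} shows that a persistent cycle crowds points together at every scale between its birth and its death. Lemma \ref{lem:circle} is sharp, and shows that the cheapest charged loop around a hole is a circle. On the probabilistic side, we show that the largest local energy in the gas is $(1+o(1))\beta^{-1}\log n$. The proofs use no determinantal structure.

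\vspace{10pt}
\textbf{Earlier work:}\ Besides \cite{BKS,BS}, extreme lifetimes for Poisson processes are studied in \cite{CH,HLO}. Yogeshwaran and Adler \cite{YA} studied Betti numbers of complexes over stationary processes, including the Ginibre process. We know of no earlier result on maximal persistence for an interacting particle system.

The electrostatic picture of large charge fluctuations is due to Jancovici, Lebowitz and Manificat \cite{JLM}. For the Ginibre ensemble, hole probabilities are computed in \cite{AR} and the largest gap is studied in \cite{Mo}. An empty region outside a ring of points was found for Gaussian complex zeros by Ghosh and Nishry \cite{GN}. Local laws and fluctuation estimates at general temperature are proved in \cite{AS,BBNY,LS}. Our Lemma \ref{lem:energy} is closely related to them, and we give a short direct proof of the form we need. That proof borrows Thoma's isotropic averaging \cite{Th}. It also uses the ideas of moving a single particle and of applying the maximum principle to the potential, for which see \cite{Am,LRY,Th2}. Lemma \ref{lem:scales} refines \cite[Lemma 4.1]{BKS} and, like it, rests on the work of Federer and Fleming \cite{FF}. Lemma \ref{lem:circle} uses Makai's method of parallel curves \cite{Ma}.

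\vspace{10pt}
Section \ref{sec:back} introduces the complexes and the gas, and Section \ref{sec:main} states the results. Sections \ref{sec:upper} and \ref{sec:lower} prove the upper and lower bounds. The estimates for the gas are deferred to Section \ref{sec:gas}. The topological and geometric lemmas, and the passage to the Rips complex, are deferred to Section \ref{sec:topo}.

\section{Background}\label{sec:back}

We write $B_r(x)$ for a ball, $B_r=B_r(0)$, and $\omega_d=|B_1|$, where $|\cdot|$ denotes volume. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$. The letters $c,C$ denote positive constants that do not depend on $n$ and may change from line to line.

\subsection{Geometric complexes and persistence}

For a finite set $\cP\subset\R^d$, let $\cU(\cP,r)$ be the union of the closed balls of radius $r$ around its points. A subset of $\cP$ is a simplex of the \cech complex $\cC(\cP,r)$ if its balls have a common point. It is a simplex of the Vietoris--Rips complex $\cR(\cP,r)$ if its balls intersect pairwise. We have
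\begin{equation}\label{eq:CR}
\cC(\cP,r)\subset\cR(\cP,r)\subset\cC(\cP,2r).
\end{equation}
By the Nerve Lemma, the filtrations $\cC$ and $\cU$ have the same persistent homology. Coefficients are in an arbitrary field.

The persistent homology in degree $k$ is a collection of bars $[b,D)$, and the \emph{ratio} of a bar is $D/b$. There is a bar containing $[r,r']$ if and only if the induced map on $H_k$ from radius $r$ to radius $r'$ is nonzero.

\subsection{The Coulomb gas}

Let $g$ be the Coulomb kernel, normalized by $-\Delta g=\delta_0$. Thus $g(x)=-\frac1{2\pi}\log|x|$ for $d=2$, and $g$ is a positive multiple of $|x|^{2-d}$ for $d\ge3$. Fix $\beta>0$ and a potential $V\in C^2(\R^d)$ with
\[
\sup\Delta V<\infty,\qquad \liminf_{|x|\to\infty}V(x)/|x|^2>0 .
\]
Put $V_n(x)=n^{2/d}V(n^{-1/d}x)$. The \emph{Coulomb gas} is the set $\cX_n=\{X_1,\dots,X_n\}$ whose joint density is proportional to $e^{-\beta H}$, where
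\[
H=\sum_{i<j}g(x_i-x_j)+\sum_iV_n(x_i).
\]
For $d=2$ and $\beta=4\pi$, this is the eigenvalue distribution of a random normal matrix. The choice $V=|x|^2/4$ gives the Ginibre ensemble.

We recall the standard facts about the equilibrium measure (see \cite[Chapter 2]{Se}). The functional $\frac12\iint g(x-y)\,d\mu\,d\mu+\int V d\mu$ has a unique minimizer among probability measures. The minimizer has compact support $\Sigma$ and a bounded density $f$, and $f=\Delta V$ in the interior of $\Sigma$. For a suitable constant $c_V$, the function $\zeta=g*f+V-c_V$ is nonnegative and vanishes on $\Sigma$.

Fix a closed cube $Q$ in the interior of $\Sigma$ on which $f>0$. Our point cloud is
\[
\cP_n=\cX_n\cap Q_n,\qquad Q_n=n^{1/d}Q .
\]
It has order $n$ points, with local density about $f_n(x):=f(n^{-1/d}x)$. Ratios do not change if $Q_n$ is rescaled to the unit cube.

\subsection{Local coordinates}

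Let $R=(\log n)^{1/(d+2)}$. For $z\in Q_n$ define
\[
f_z=f_n(z),\qquad R_z=\Big(\frac{\log n}{\beta f_z^2}\Big)^{\frac1{d+2}},\qquad M_z=f_zR_z^d,\qquad \mu_z=\frac1{M_z}\sum_{i=1}^n\delta_{(X_i-z)/R_z}.
\]
We call $(x-z)/R_z$ the \emph{local coordinates} at $z$. In them, the measure $\mu_z$ is typically close to Lebesgue measure. Uniformly in $z$ we have $R_z\asymp R$ and $M_z\asymp R^d$. In the plane,
\[
M_z=M:=\sqrt{\beta^{-1}\log n}
\]
does not depend on $z$ or on $V$. This is the source of universality.

\section{Maximally persistent cycles}\label{sec:main}

Fix $d\ge2$ and $1\le k\le d-1$. Let $\Pi_k(n)$ be the largest ratio of a bar of degree $k$ for the point cloud $\cP_n$. Define
\[
T_k(n)=\begin{cases}
(\log n)^{\frac{d}{k(d+2)}} & k=d-1,\\[3pt]
(\log n)^{\frac{d}{k(d+2)}}(\log\log n)^{-\frac1{2k}} & k=d-2,\\[3pt]
(\log n)^{\frac{2d}{(d+2)(k+d-2)}} & k\le d-3.
\end{cases}
\]

\begin{thm}\label{thm:order}
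For every $\beta>0$, and for either the \cech or the Vietoris--Rips filtration, there are constants $A_k,B_k>0$ such that
\[
\lim_{n\to\infty}\P\Big(A_k\le\frac{\Pi_k(n)}{T_k(n)}\le B_k\Big)=1 .
\]
\end{thm}

In the plane we can say much more. Set
\[
\lambda=\tfrac12\log2-\tfrac14\approx0.0966,\qquad m_*=\sqrt{4\pi/\lambda},\qquad a_*=\sqrt{m_*/2\pi}.
\]

\begin{thm}\label{thm:lln}
Let $d=2$ and $\beta>0$. For the \cech filtration,
\[
\frac{\Pi_1(n)}{\sqrt{\log n}}\longrightarrow\frac{m_*}{\pi\sqrt\beta}=\frac4{\sqrt{\pi\beta(2\log2-1)}}\qquad\text{in probability.}
\]
\end{thm}

Let $\mu_*$ be the sum of the uniform measure of mass $m_*$ on the circle $|x|=a_*$ and Lebesgue measure on $\{|x|>\sqrt2\,a_*\}$.

\begin{thm}\label{thm:shape}
In the setting of Theorem \ref{thm:lln}, let $[b_n,D_n)$ be a bar of maximal ratio. W.h.p.\ there are a point $z_n\in Q_n$ and a simple closed polygon $\Gamma_n$ in $\cC(\cP_n,b_n)$, nontrivial up to radius $(1-o(1))D_n$, for which the following limits hold in probability:
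\begin{enumerate}
\item $D_n/R_{z_n}\to a_*$;
\item $(\Gamma_n-z_n)/R_{z_n}$ converges to the circle $|x|=a_*$ in the Hausdorff metric;
\item $\mu_{z_n}\to\mu_*$ vaguely.
\end{enumerate}
\end{thm}

{\bf Remarks:}
\begin{enumerate}
\item The limit in Theorem \ref{thm:lln} depends on neither $V$ nor $Q$. For random normal matrices it equals $2/(\pi\sqrt{2\log2-1})\approx1.024$.

\item The theorems also hold for the stationary Ginibre process restricted to $Q_n$. Its kernel dominates that of the finite ensemble as an operator, so the two processes can be coupled with one contained in the other \cite{Go}. Their intensities on $Q_n$ differ by an exponentially small amount, so they agree there w.h.p. The stationary process is determinantal, hence weakly sub-Poisson (see \cite{YA}). So the prediction of \cite{BKS} fails for it.

\item The three regimes reflect the Coulomb energy of a $k$-dimensional sheet of particles. It comes from distant pairs when $k=d-1$, from all scales equally when $k=d-2$, and from nearest neighbors when $k\le d-3$. In every case $T_k(n)$ is smaller than the Poisson rate by a power of $\log n$.

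\item The most persistent cycle does not surround the largest hole. By Theorem \ref{thm:shape} and Corollary \ref{cor:hole}, in local coordinates its death radius is $(16\lambda)^{-1/4}\approx0.897$ times the radius of the largest empty disc.
\end{enumerate}

\section{Proof - Upper Bound}\label{sec:upper}

In this section and the next we work with the \cech filtration. For a compactly supported Lipschitz function $\psi$, let
\[
J(\psi)=\int_{\R^d}\big(\psi+\tfrac12|\nabla\psi|^2\big)\,dx .
\]
Let $\cL_K$ be the set of $K$-Lipschitz functions that vanish outside $B_K$.

\begin{lem}\label{lem:energy}
For every $K,\eps>0$, w.h.p.
\begin{equation}\label{eq:energy}
\int\psi\,d\mu_z-J(\psi)\le1+\eps\qquad\text{for all }z\in Q_n\text{ and all }\psi\in\cL_K .
\end{equation}
\end{lem}

The proof is in Section \ref{sec:gas}. For a measure $\mu$, the supremum of $\int\psi\,d\mu-J(\psi)$ over all $\psi$ is the electrostatic energy of $\mu-dx$. So the lemma says that, in local coordinates, no part of the gas has energy much above $1$. The uniformity in $\psi$ will let us choose the test function after seeing the cycle.

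We record two consequences of \eqref{eq:energy} for large $K$. Taking $\psi=-\frac1{2d}(a^2-|x|^2)_+$ shows that
\begin{equation}\label{eq:hole}
\mu_z(B_a)=0\quad\Longrightarrow\quad\frac{\omega_d\,a^{d+2}}{2d(d+2)}\le1+\eps .
\end{equation}
Here it suffices to test bounded $a$, since a smaller concentric ball is also empty. Taking $\psi=(a+1-|x|)_+$ shows that for each fixed $a$,
\begin{equation}\label{eq:crowd}
\mu_z(B_a)\le C_a .
\end{equation}

\subsection{The order of growth}

We need one deterministic and one probabilistic lemma. They are proved in Sections \ref{sec:topo} and \ref{sec:gas}, respectively.

\begin{lem}\label{lem:scales}
There are $c,C>0$, depending only on $d$, with the following property. Suppose that $H_k(\cU(\cP,r))\to H_k(\cU(\cP,D))$ is nonzero, and that $r\le s\le cD$. Then there are at least $c(D/s)^k$ disjoint balls of radius $Cs$, each containing at least $c(s/r)^k$ points of $\cP$.
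\end{lem}

In other words, at every intermediate scale a persistent cycle is at least as crowded as a well-sampled $k$-sphere.

\begin{lem}\label{lem:cluster}
Let $d\ge3$, $\alpha>0$ and $r_0=(\log n)^{-\alpha}$. There is a constant $C$ such that, w.h.p., every $\cY\subset\cP_n$ with $\cU(\cY,r_0)$ connected satisfies
\begin{equation}\label{eq:cluster}
\sum_{\{x,y\}\subset\cY,\ 0<|x-y|\le2}|x-y|^{2-d}\le C\log n .
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:order} - upper bound]
By \eqref{eq:hole}, w.h.p.\ $\cU(\cP_n,r)$ contains $Q_n$ for all $r\ge CR$. Moving a point straight towards its nearest point in $Q_n$ keeps it inside any ball centered in $Q_n$. So $\cU(\cP_n,r)$ then deformation retracts onto $Q_n$, and all death radii are at most $CR$.

Let $T=B_kT_k(n)$ with $B_k\ge1$. Suppose that some bar has birth radius $r$ and ratio larger than $T$. Put $D=Tr$, so that $D\le CR$. The constants below do not depend on $B_k$.

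If $k=d-1$, apply Lemma \ref{lem:scales} with $s=cD$. It gives a ball of radius $CR$ containing at least $cT^k$ particles. By \eqref{eq:crowd} we get $T^k\le CR^d=CT_k(n)^k$, which is false for large $B_k$.

Now let $k\le d-2$. Then $r\le CR/T\le(\log n)^{-\alpha}$ for some fixed $\alpha>0$. The homology of $\cU(\cP_n,r)$ is the direct sum over its components. So some component, with set of centers $\cY$, satisfies the hypothesis of Lemma \ref{lem:scales}. For every dyadic $s$ with $Cr\le s\le c\min(D,1)$, the lemma gives at least $c(D/s)^k(s/r)^{2k}$ pairs in $\cY$ at distance at most $Cs$. Multiply this count by $s^{2-d}$ and sum over $s$. A pair $\{x,y\}$ contributes at most $C|x-y|^{2-d}$ in total, so the left side of \eqref{eq:cluster} is at least
\[
c\,T^kr^{-k}\sum_s s^{k+2-d}.
\]

If $k\le d-3$, keep only the smallest $s$. This gives
\[
c\,T^kr^{2-d}\ge c\,T^{k+d-2}R^{2-d}=c\,B_k^{k+d-2}\log n .
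\]
If $k=d-2$, there are at least $c\log\log n$ terms, each equal to $1$. This gives
\[
c\,T^{2k}R^{-k}\log\log n=c\,B_k^{2k}\log n .
\]
Both bounds contradict Lemma \ref{lem:cluster} when $B_k$ is large.
\end{proof}

\subsection{The sharp constant in the plane}

The next two lemmas are deterministic and are proved in Section \ref{sec:topo}.

\begin{lem}\label{lem:polygon}
Let $\cP\subset\R^2$ be a finite set in general position, and let $t>1$. Suppose that $H_1(\cU(\cP,b))\to H_1(\cU(\cP,tb))$ is nonzero. Then there is a simple closed polygon with vertices in $\cP$ and edges of length at most $2b$ that is nontrivial in $\cU(\cP,tb)$. It encloses an open disc of radius $b\sqrt{t^2-1}$ containing no point of $\cP$.
\end{lem}

Define a continuous profile $p$ by
\[
p(r)=\begin{cases}\lambda-\frac14(1-r^2) & 0\le r\le1,\\[2pt]
\lambda-\frac14(1-r^2)-\log r & 1\le r\le\sqrt2,\\[2pt]
0 & r\ge\sqrt2.\end{cases}
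\]
Direct integration gives
\begin{equation}\label{eq:profile}
\int_0^\infty p(r)\,r\,dr=0,\qquad\int_0^\infty p'(r)^2\,r\,dr=\lambda .
\end{equation}
For $m,a>0$ put $\psi_{m,a}(x)=\frac m{2\pi}p(|x|/a)$. Let $\sigma_a$ be the uniform probability measure on the circle $|x|=a$. Then
\begin{equation}\label{eq:ring}
-\Delta\psi_{m,a}=m\sigma_a-\frac m{2\pi a^2}\mathbf 1_{B_{\sqrt2a}},\qquad \frac12\int|\nabla\psi_{m,a}|^2=\frac{\lambda m^2}{4\pi}.
\end{equation}

\begin{lem}\label{lem:circle}
Let $\Gamma$ be a simple closed polygon of length $L$ that encloses the open disc $B_a$, and let $m\ge\frac32\pi a^2$. There is an $\frac m{4\pi a}$-Lipschitz function $\psi$, supported in $B_L$, that is nonnegative outside $B_a$, equals $\frac{\lambda m}{2\pi}$ on $\Gamma$, and satisfies
\[
\frac{mL}{2\pi a}\cdot\frac{\lambda m}{2\pi}-J(\psi)\ \ge\ \frac{\lambda m^2}{4\pi}\Big(1+\frac{L-2\pi a}{18\pi a}\Big).
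\]
Along any sequence in which $m$ and $a$ converge to positive limits and $L-2\pi a\to0$, the polygon $\Gamma$ converges to the circle $|x|=a$, and $\psi-\psi_{m,a}\to0$ uniformly.
\end{lem}

Hence a loop with charge $m/2\pi a$ per unit length around a hole of radius $a$ has energy at least $\lambda m^2/4\pi$. Any excess length makes the bound strictly larger.

\begin{proof}[Proof of Theorem \ref{thm:lln} - upper bound]
We work on the event \eqref{eq:energy} with $\eps\le0.1$. The constant $K$ is large and does not depend on $\eps$. Let $m\in[0.99m_*,2m_*]$ and $t=\sqrt{1+(mM/\pi)^2}$, and suppose that some bar has ratio larger than $t$.

Lemma \ref{lem:polygon} gives a polygon $\Gamma$ and a disc, whose center we call $z$. The disc lies inside $\Gamma$, hence inside $Q_n$, so it contains no point of $\cX_n$. In local coordinates at $z$, let $a$ be its radius and let $L$ be the length of $\Gamma$. Every edge has length at most $2\pi a/(mM)$. Therefore:
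\begin{equation}\label{eq:arc}
\text{a chain of edges of length $\ell$ has vertices of $\mu_z$-mass at least }\frac{m\ell}{2\pi a}.
\end{equation}
By \eqref{eq:hole} we have $\pi a^2\le4\sqrt{1.1\pi}<\frac23m$.

\emph{Step 1: $L$ is bounded above.} Use local coordinates at a vertex of $\Gamma$. They differ from those at $z$ by a translation and a bounded dilation. Let $\ell\ge1$ be a constant. If $\Gamma$ is longer than $\ell+1$, take a chain $\gamma$ that starts at this vertex and has length in $[\ell,\ell+1]$. Its vertices have mass at least $c\ell$. For $\theta\le1$, the $\theta$-neighborhood of $\gamma$ has area at most $C\theta\ell$. With $\psi=\theta(\theta-\dist(\cdot,\gamma))_+$, the left side of \eqref{eq:energy} is at least $\theta^2\ell(c-C\theta)$. This exceeds $2$ if we take $\theta$ small and then $\ell$ large, a contradiction.

\emph{Step 2: $a$ is bounded below.} Return to the coordinates at $z$. Since $L\ge2\pi a$, the polygon has at least $mM$ vertices. Any $\lceil mM\rceil$ consecutive vertices lie within distance $2\pi a$ of the first one, which we call $x_1$. If $2\pi a\le\theta<1$, take
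\[
\psi(x)=\frac m{2\pi}\min\Big\{\log_+\frac1{|x-x_1|},\ \log\frac1\theta\Big\}.
\]
The left side of \eqref{eq:energy} is then at least $\frac{m^2}{4\pi}\log\frac1\theta-\frac m4$. This exceeds $2$ when $\theta$ is a small constant.

\emph{Step 3.} By Steps 1 and 2, the function $\psi$ from Lemma \ref{lem:circle} belongs to $\cL_K$. It is nonnegative on the support of $\mu_z$. So \eqref{eq:arc} and \eqref{eq:energy} give
\begin{equation}\label{eq:key}
\frac{m^2}{m_*^2}\Big(1+\frac{L-2\pi a}{18\pi a}\Big)\le\int\psi\,d\mu_z-J(\psi)\le1+\eps .
\end{equation}
Since $L\ge2\pi a$, we get $m\le m_*\sqrt{1+\eps}$. As $\eps$ is arbitrary, $\Pi_1(n)\le(m_*+o(1))M/\pi$ in probability.
\end{proof}

\section{Proof - Lower Bound}\label{sec:lower}

We show that every pattern of energy less than $1$ appears somewhere in the gas. Distant regions of the gas are dependent, so we condition on the outside of one ball at a time.

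Fix $a>0$ and write $B=B_a$. Let $g_0=g$ if $d\ge3$, and $g_0(x)=g(x/4a)$ if $d=2$. In both cases the kernel $g_0(x-y)$ is positive definite on $2B$. For $z\in Q_n$ and $y=(y_1,\dots,y_N)\in B^N$, define
\[
\cF(y)=\frac1{M_z^2}\sum_{i<j}g_0(y_i-y_j)-\frac1{M_z}\sum_i(g_0*\mathbf 1_B)(y_i)+\frac12\iint_{B\times B}g_0(x-x')\,dx\,dx' .
\]
This is the energy of the charges $M_z^{-1}\delta_{y_i}$ in a uniform negative background on $B$. If $N\le CM_z$, then uniformly in $y$,
\begin{equation}\label{eq:onsager}
\cF(y)\ge-o(1).
\end{equation}
This follows from Onsager's classical argument. Spread each charge uniformly over a ball of radius $1/R$. The pair terms do not increase, and the background term changes by $O(R^{-2})$. Adding the self-energies, whose total is $O(R^{-2}\log R)$, produces a nonnegative quadratic form.

\begin{lem}\label{lem:pattern}
Fix $\theta,\eps\in(0,1)$. Suppose that for all large $n$, all $z\in Q_n$, and all $N$ with $|N/M_z-|B||\le\eps|B|$, we are given a measurable set $E_{z,N}\subset(\theta B)^N$. Assume that its volume is at least $n^{-o(1)}$, uniformly in $z$ and $N$, and that $\cF\le1-\eps$ on it.

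Then w.h.p.\ there is a ball $z+R_zB\subset Q_n$ whose particles, in local coordinates and in some order, form a point of one of the sets $E_{z,N}$.
\end{lem}

\begin{proof}
Let $\Phi(x)=V_n(x)+\sum_ig(x-X_i)$ be the total potential. For $z$ with $z+2R_zB\subset Q_n$, put
\[
\phi(x)=\frac{\Phi(z+R_zx)-\Phi(z)}{f_zR_z^2},\qquad h=\phi-g*(\mu_z|_B-\mathbf 1_B).
\]
Up to an additive constant, $h$ depends only on the particles outside the ball $z+R_zB$. These particles also determine the number $N$ of particles inside. Since $\beta f_z^2R_z^{d+2}=\log n$, the conditional density of the inside particles in local coordinates is proportional to
\begin{equation}\label{eq:cond}
\exp\Big(-\log n\,\Big[\cF(y)+\frac1{M_z}\sum_ih(y_i)\Big]\Big),\qquad y\in B^N .
\end{equation}
Let $G_z$ be the event that
\[
|N/M_z-|B||\le\eps|B|\qquad\text{and}\qquad\sup_{\theta B}h-\inf_Bh\le\frac\eps{8|B|}.
\]
It is determined by the outside particles. By \eqref{eq:onsager} and \eqref{eq:cond}, on $G_z$ the conditional probability of the pattern is at least
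\[
\frac{|E_{z,N}|}{|B|^N}\,n^{-(1-\eps)-\eps/4-o(1)}\ge n^{-1+\eps/2}.
\]

Next we show that $\P(G_z)\to1$ uniformly in $z$. Lemma \ref{lem:potential} below gives $\E\|\phi\|_{L^1(2B)}\le CR^{-2}\log R$. So it suffices to check that $G_z$ eventually holds along any sequence of configurations with $\phi\to0$ in $L^1(2B)$.

On $2B$ we have $-\Delta\phi=\mu_z-(1+o(1))\,dx$, so $\mu_z\to dx$ vaguely there. Hence $N/M_z\to|B|$, and $g*(\mu_z|_B-\mathbf 1_B)\to0$ in $L^1(2B)$. It follows that $h\to0$ in $L^1(2B)$. On $B$ we have $\Delta h=o(1)$, so $h\to0$ uniformly on $\theta B$. On $2B$ we have $\Delta h\le2$, so for $x\in B$ and small $\eta$, the value $h(x)$ is at least the average of $h$ over $B_\eta(x)$ minus $C\eta^2$. Thus $\liminf\inf_Bh\ge0$, and $G_z$ eventually holds.

Finally, choose $I\ge cn/R^d$ disjoint balls as above. Let $G_j$ be the event just defined for the $j$th ball, and let $E_j$ be the event that this ball contains the pattern. Let $O$ be the event that no $E_j$ occurs, and let $S_j$ be the event that $E_j$ occurs and no other does. The events $E_i$ with $i\ne j$ are determined by the outside of the $j$th ball. Therefore
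\[
\P(S_j)\ge n^{-1+\eps/2}\,\P(G_j\cap O).
\]
The events $S_j$ are disjoint, so $\E\big[\mathbf 1_O\sum_j\mathbf 1_{G_j}\big]\le n^{1-\eps/2}$. By Markov's inequality, w.h.p.\ at least half of the $G_j$ occur. Hence $\P(O)\le o(1)+2n^{1-\eps/2}/I\to0$.
\end{proof}

In the next two proofs we take $\theta=0.9$. We specify a configuration of $N$ points, and let $E_{z,N}$ consist of all configurations obtained by moving each point by at most $(\log n)^{-2}$. This set has volume $e^{-O(N\log\log n)}=n^{-o(1)}$. The points will be at distance at least $c/\log n$ from each other, so the perturbation does not affect our estimates.

\begin{proof}[Proof of Theorem \ref{thm:lln} - lower bound]
Fix $m<m_*$, and define $a$ by $\pi a^2=m$. Place the $N$ points at the vertices of a regular polygon inscribed in the circle $|x|=a/\sqrt2$.

We have $\prod_{j=1}^{N-1}|1-e^{2\pi ij/N}|=N$. So, up to $o(1)$, the value of $\cF$ equals the energy of the signed measure $\frac NM\sigma_{a/\sqrt2}-\mathbf 1_B$. By \eqref{eq:ring},
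\[
\cF=\frac{\lambda m^2}{4\pi}+O(\eps)+o(1),
\]
which is at most $1-\eps$ when $\eps$ is small. By Lemma \ref{lem:pattern}, the pattern appears w.h.p.

The polygon is covered at radius $(1+o(1))\pi a/(\sqrt2N)$. It winds around the center, which stays uncovered until radius $(1-o(1))a/\sqrt2$. Hence
\[
\Pi_1(n)\ge(1-o(1))N/\pi\ge(1-2\eps)\,mM/\pi .
\]
Let $\eps\to0$ and then $m\to m_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order} - lower bound]
The case $d=2$ has just been proved, so let $d\ge3$ and $\eps=\frac12$. Put $T=AT_k(n)$. The small constants $a$ and $A$ are chosen below.

Let $S$ be the sphere of radius $a/8$ in $\R^{k+1}\times\{0\}$, and let $\cY$ be a maximal $(a/T)$-separated subset of $S$. It has at most $CT^k$ points, and each has at most $C2^{jk}$ others within distance $2^ja/T$. So the sum of $g$ over pairs in $\cY$ is at most
\[
Ca^{2-d}\,T^{k+d-2}\sum_{1\le2^j\le T}2^{j(k+2-d)}\le Ca^{2-d}A^2R^{2d}.
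\]
The last inequality holds in each of the three regimes, by the definition of $T_k(n)$. Also $T^k\le AR^d$. So, given $a$, we may choose $A$ so small that $\cY$ has at most $N/2$ points and its pairs contribute at most $\frac18$ to $\cF$.

Place the remaining points in the shell $0.6a\le|x|\le0.8a$, at mutual distances at least $caN^{-1/d}$. The pairs involving these points contribute at most $Ca^{2-d}N^2/M_z^2\le Ca^{d+2}$. The second term of $\cF$ is negative, and the third is at most $Ca^{d+2}$. Thus $\cF\le\frac12$ if $a$ is small, and the pattern appears w.h.p.

In local coordinates, the sphere $S$ is covered at radius $2a/T$. Let $S'$ be the sphere of radius $a/8$ centered at $\frac a8e_1$ in the subspace $\R e_1\times\R^{d-k-1}$. It has linking number $\pm1$ with $S$, and all its points are at distance $a/8$ from $S$. It lies in the closure of $B_{a/4}$, so it is at distance at least $a/8-o(1)$ from every particle. The class of $S$ is therefore nontrivial up to that radius, and $\Pi_k(n)\ge T/17$.
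\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
By a diagonal argument, there are slowly varying sequences $\eps_n\to0$ and $K_n\to\infty$ such that, w.h.p., \eqref{eq:energy} holds with these parameters and $|\pi\Pi_1(n)/M-m_*|\le\eps_n$. It suffices to prove the three limits along an arbitrary sequence of configurations with these properties.

Apply the proof of the upper bound to the bar $[b_n,D_n)$, with $m=m_*-2\eps_n$. This yields $\Gamma_n,z_n,a_n,L_n$ and $\psi_n$, and $D_n/R_{z_n}=(1+o(1))a_n$. By \eqref{eq:key},
\[
L_n-2\pi a_n\to0,\qquad\int\psi_n\,d\mu_{z_n}-J(\psi_n)\to1 .
\]
Pass to a subsequence along which $a_n\to a>0$. By Lemma \ref{lem:circle}, the polygons converge to the circle $|x|=a$, and $\psi_n\to\psi_{m_*,a}$ uniformly.

Let $\varphi\in C_c^\infty$ and $\tau\in\R$. Applying \eqref{eq:energy} to $\psi_n+\tau\varphi$ gives
\[
\tau\Big(\int\varphi\,d\mu_{z_n}-\int\varphi\,dx+\int\psi_n\Delta\varphi\,dx\Big)\le\frac{\tau^2}2\int|\nabla\varphi|^2\,dx+o(1).
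\]
Let $n\to\infty$, and then let $\tau\to0$ from both sides. We find that $\mu_{z_n}\to dx-\Delta\psi_{m_*,a}$. The limit has no mass in the open disc $B_a$, so \eqref{eq:ring} forces $2\pi a^2=m_*$. Thus $a=a_*$ and the limit is $\mu_*$, for every such subsequence.
\end{proof}

The same two lemmas give the radius of the largest empty ball.

\begin{cor}\label{cor:hole}
For all $d\ge2$ and $\beta>0$, in probability,
\[
\max_{z\in Q_n}\frac{\dist(z,\cX_n)}{R_z}\longrightarrow\Big(\frac{2d(d+2)}{\omega_d}\Big)^{1/(d+2)}.
\]
\end{cor}

\begin{proof}
The upper bound is \eqref{eq:hole}. For the lower bound, take $a$ smaller than the stated limit. Let $y_1,\dots,y_N$ be independent and uniform in the shell $\theta^2a\le|x|\le\theta a$. As $n\to\infty$, and then $\eps\to0$ and $\theta\to1$, the mean of $\cF(y)$ tends to
\[
\frac12\int_B\frac{|x|^2}{d^2}\,dx=\frac{\omega_da^{d+2}}{2d(d+2)}<1 .
\]
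By \eqref{eq:onsager} and Markov's inequality, for suitable $\theta$ and $\eps$ the event $\cF\le1-\eps$ has probability at least $c$. Its volume is then at least $e^{-CN}$, and Lemma \ref{lem:pattern} applies.
\end{proof}

\section{Proofs for the Coulomb Gas Lemmas}\label{sec:gas}

In the first two lemmas, the gas has potential $W=V_n-\psi$ in place of $V_n$, where $\psi\in C_c^2$. We write $\cX(S)$ for the number of particles in a set $S$, and $\rho_q$ for the $q$-point correlation function.

\subsection{Correlation functions}

Let $\nu$ be the uniform probability measure on $B_4$, and define
\[
\kappa=g-g*\nu*\nu,\qquad\cK(x_1,\dots,x_q)=\sum_{i<j}\kappa(x_i-x_j).
\]
Since $g$ is superharmonic, $\kappa\ge0$. For $|x|\le2$ we have $\kappa(x)\ge c$, and also $\kappa(x)\ge c|x|^{2-d}$ when $d\ge3$. The next proof uses the isotropic averaging of \cite{Th}.

\begin{lem}\label{lem:corr}
Suppose that $\Delta W\le A$. There is $C=C(d,\beta,A)$ such that for all $q\ge1$,
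\[
Y_q:=\sup_z\E\,\cX(B_1(z))^q\le(Cq)^q,\qquad\rho_q\le(Cq)^qe^{-\beta\cK}.
\]
\end{lem}

\begin{proof}
Average $H$ over independent shifts of $x_1,\dots,x_q$, each with law $\nu$. Their interactions with the other particles do not increase. Each term $W(x_i)$ increases by at most $C$. Their mutual interaction decreases by exactly $\cK$. Jensen's inequality, followed by integration over the other particles, gives
\begin{equation}\label{eq:avg}
\rho_q(x_1,\dots,x_q)\le C^qe^{-\beta\cK}\,\E\prod_{i=1}^q\cX(B_4(x_i))\le C^qe^{-\beta\cK}\,Y_q .
\end{equation}
In the last step we covered each $B_4(x_i)$ by unit balls and used H\"older's inequality.

Let $Z=\cX(B_1(z))$. Integrating \eqref{eq:avg} over $B_1(z)^q$ bounds the mean of $(Z)_q=Z(Z-1)\cdots(Z-q+1)$ by $C^qe^{-cq(q-1)}Y_q$. Since $Z^q\le(2q)^q+2^q(Z)_q$, we obtain
\[
Y_q\le(2q)^q+C^qe^{-cq(q-1)}Y_q .
\]
As $Y_q\le n^q$ is finite, this gives $Y_q\le2(2q)^q$ for all $q$ above a constant. Smaller $q$ follow because $Y_q$ is increasing in $q$. The bound on $\rho_q$ now follows from \eqref{eq:avg}.
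\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cluster}]
Call $\cY$ connected if $\cU(\cY,r_0)$ is connected. A connected set of $q\ge2$ points has a spanning tree with edges of length at most $2r_0$. Hence
\begin{equation}\label{eq:tree}
\cK(\cY)\ge cq\,r_0^{2-d}\ge cq(\log n)^\alpha .
\end{equation}
Let $q_0=\lceil\log n\rceil$. For connected sets with $2\le q\le q_0$ and large $n$, Lemma \ref{lem:corr} and \eqref{eq:tree} give $\rho_q\le e^{-3\beta\cK/4}$. This is at most $n^{-3/2}$ when $\cK\ge\frac2\beta\log n$. There are $q^{q-2}$ labelled trees on $q$ vertices, so the expected number of such subsets of $\cP_n$ is at most
\[
\sum_{q=2}^{q_0}n^{-3/2}\,|Q_n|\,\frac{q^{q-2}}{q!}(Cr_0^d)^{q-1}=o(1).
\]
A larger connected set contains a connected subset of size $q_0$, which has $\cK\ge\frac2\beta\log n$ by \eqref{eq:tree}. So w.h.p.\ every connected set has $\cK<\frac2\beta\log n$, and this implies \eqref{eq:cluster}.
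\end{proof}

\subsection{The potential is almost constant}

Let $Q^\eta$ be the closed $\eta$-neighborhood of $Q$. Fix $\eta>0$ so that $Q^{2\eta}$ lies in the interior of $\Sigma$ and $f>0$ on it. Let $\Phi=W+\sum_ig(\cdot-X_i)$.

\begin{lem}\label{lem:potential}
Suppose that $\psi$ is supported in $n^{1/d}Q^{2\eta}$, and that $-A\le\Delta\psi\le f_n-\delta$ on this set, where $\delta>0$. Then
\[
\E|\Phi(x)-\Phi(y)|\le C\log(2+|x-y|)\qquad\text{for all }x,y\in n^{1/d}Q^\eta .
\]
The constant depends on $\psi$ only through $A$ and $\delta$.
\end{lem}

The idea is that a particle rarely sits at a much higher potential than $\Phi(y)$, because it could move to $y$. The maximum principle extends this bound from the particles to $x$.

\begin{proof}
\emph{Step 1: moving one particle.} Let $\Phi_i=W+\sum_{j\ne i}g(\cdot-X_j)$. The energy $H$ is $\Phi_i(X_i)$ plus terms that do not involve $X_i$. Also $\Phi(y)=\Phi_i(y)+g(y-X_i)$. Writing the expectation as an integral therefore gives, for every function $\chi\ge0$,
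\begin{equation}\label{eq:swap}
\E\sum_i\chi(X_i)\,e^{\beta(\Phi_i(X_i)-\Phi(y))}=\rho_1(y)\int\chi(u)\,e^{-\beta g(u-y)}\,du .
\end{equation}
Here $\rho_1(y)\le C$ by Lemma \ref{lem:corr}, and $e^{-\beta g(u-y)}\le(1+|u-y|)^{C}$.

\emph{Step 2: a barrier.} Let $B'$ be the ball of radius $\eta n^{1/d}$ around $x$, and put
\[
w(u)=n^{2/d}\zeta(n^{-1/d}u)+\delta\big[(g*\mathbf 1_{B'})(x)-(g*\mathbf 1_{B'})(u)\big].
\]
Both terms are nonnegative and vanish at $x$. The second equals $\frac\delta{2d}|u-x|^2$ on $B'$ and increases with $|u-x|$. The first is at least $c|u|^2$ for $|u|\ge Cn^{1/d}$. Hence $w(u)\ge c|u-x|^2$ for all $u$.

\emph{Step 3: the maximum principle.} Let $\tilde g\le g$ be the average of $g$ over unit balls. Put $\tilde\Phi=W+\sum_i\tilde g(\cdot-X_i)$ and $F=\tilde\Phi-w$. Up to an additive constant,
\[
F=\sum_i\tilde g(\cdot-X_i)-g*f_n-\psi+\delta\,g*\mathbf 1_{B'},
\]
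and so
\[
\Delta F=\big(f_n-\Delta\psi-\delta\mathbf 1_{B'}\big)-\omega_d^{-1}\sum_i\mathbf 1_{B_1(X_i)} .
\]
The bracket is nonnegative and bounded. Since $f_n$ has total mass $n$, as $|u|\to\infty$ we have $F(u)=\mathrm{const}+\delta|B'|g(u)+O(|u|^{1-d})$. For $d=2$ this tends to $-\infty$. For $d\ge3$ it exceeds its limit when $|u|$ is large. In both cases $F$ attains its maximum.

The function $F$ is subharmonic away from the closed unit balls around the particles. So the maximum is attained at a point $u_*$ with $|u_*-X_i|\le1$ for some $i$. Let $N_i=\cX(B_4(X_i))\ge1$. The function $F(u_*)-F$ is nonnegative, vanishes at $u_*$, and has Laplacian bounded by $CN_i$ on $B_2(u_*)$. Harnack's inequality for the Poisson equation gives $F(u_*)\le F(X_i)+CN_i$. Now use $\tilde\Phi(x)=F(x)\le F(u_*)$ and $\tilde\Phi(X_i)\le\Phi_i(X_i)+\tilde g(0)$. We obtain
\[
\tilde\Phi(x)-\Phi(y)\le\max_i\Big[\Phi_i(X_i)-\Phi(y)-\tfrac12w(X_i)\Big]+\max_i\Big[CN_i-\tfrac12w(X_i)\Big].
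\]

\emph{Step 4: expectations.} Call the two maxima $Z_1$ and $Z_2$. Taking $\chi=e^{-\beta w/2}$ in \eqref{eq:swap} gives $\E e^{\beta Z_1}\le C(2+|x-y|)^C$. By Jensen's inequality, $\E(Z_1)_+\le C\log(2+|x-y|)$. Next,
\[
(Z_2)_+\le C+\sum_{v\in\mathbb Z^d}\Big(C\,\cX\big(B_{4+\sqrt d}(x+v)\big)-c|v|^2\Big)_+ ,
\]
which has bounded mean by the moment bounds of Lemma \ref{lem:corr}. Finally, $\Phi\ge\tilde\Phi$, and
\[
\E\big[\Phi(x)-\tilde\Phi(x)\big]=\int(g-\tilde g)(x-u)\,\rho_1(u)\,du\le C .
\]
Together these bound $\E(\Phi(x)-\Phi(y))_+$. Exchanging $x$ and $y$ completes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lem:energy}}

Call $u\in C_c^\infty(\R^d)$ \emph{admissible} if $\sup\Delta u<1$.

\emph{Step 1: one admissible function.} We claim that, uniformly in $z\in Q_n$,
\begin{equation}\label{eq:laplace}
\log\E\exp\Big(\log n\int u\,d\mu_z\Big)=(J(u)+o(1))\log n .
\end{equation}
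Let $\psi(x)=f_zR_z^2\,u((x-z)/R_z)$. The left side equals $\Lambda(1)$, where $\Lambda(t)=\log\E e^{\beta t\sum_i\psi(X_i)}$. We have $\Lambda'(t)=\beta\,\E_t\sum_i\psi(X_i)$, where $\E_t$ refers to the gas with potential $V_n-t\psi$.

On the support of $\psi$ we have $f_n=f_z+o(1)$. So $t\psi$ satisfies the hypotheses of Lemma \ref{lem:potential}, uniformly for $t\in[0,1]$ and large $n$. On this support, the total potential of the tilted gas satisfies $\Delta\Phi=f_n-t\Delta\psi-\sum_i\delta_{X_i}$. Integrating against $\psi$ gives
\[
\sum_i\psi(X_i)=\int\psi f_n+t\int|\nabla\psi|^2-\int\Delta\psi\,\big(\Phi-\Phi(z)\big).
\]
By Lemma \ref{lem:potential}, the last term has mean $O(R^d\log R)=o(\log n)$. Integrate over $t\in[0,1]$ and use $\beta f_z^2R_z^{d+2}=\log n$. This proves \eqref{eq:laplace}.

By Markov's inequality, $\int u\,d\mu_z>J(u)+1+\eps$ has probability at most $n^{-1-\eps+o(1)}$.

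\emph{Step 2: reduction to finitely many admissible functions.} We construct finitely many admissible functions $u_j$ such that every $\psi\in\cL_K$ satisfies
\begin{equation}\label{eq:dom}
\psi\le u_j\quad\text{and}\quad J(u_j)\le J(\psi)+\eps\qquad\text{for some }j .
\end{equation}
Fix a small $\tau>0$. Partition $\cL_K$ into finitely many classes of diameter at most $\tau$ in the supremum norm. In each class choose $\psi_j$ with $J(\psi_j)$ within $\tau$ of the infimum of $J$ over the class. Let $\chi\ge0$ be a fixed compactly supported Lipschitz function that equals $1$ on $B_{K+1}$, and put $\xi=\psi_j+2\tau\chi$. Then $J(\xi)\le J(\psi_j)+C\tau$. Every sufficiently fine mollification of $\xi$ dominates the whole class.

Choose $\ell$ so large that $v(x)=\frac14(\ell-|x|)_+^2$ dominates $\xi$ and that $\xi$ is supported in $B_\ell$. Note that $\Delta v\le\frac12$. For $\delta\in(0,\frac12)$, let $u$ minimize
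\[
\int\big((1-\delta)u+\tfrac12|\nabla u|^2\big)\quad\text{among }u\in H_0^1(B_{\ell+1})\text{ with }u\ge\xi .
\]
This is the classical obstacle problem. Its solution satisfies $\Delta u\le1-\delta$ in $B_{\ell+1}$, and it lies below every other competitor with this property \cite[Chapter II]{KS}. Thus $\xi\le u\le v$. So $u$ vanishes outside $B_\ell$, and $\Delta u\le1-\delta$ on all of $\R^d$. By minimality,
\[
J(u)\le J(\xi)+\delta\int(v-\xi).
\]
Let $u_j$ be a fine mollification of $u$. It is admissible, it dominates the class, and $J(u_j)\le J(u)$. Taking $\tau$ and $\delta$ small gives \eqref{eq:dom}.

\emph{Step 3: the union bound.} Choose $O(n)$ points of $Q_n$ such that every $z\in Q_n$ is within distance $1$ of one of them. Apply Steps 1 and 2 with $K+1$ in place of $K$. W.h.p., \eqref{eq:energy} holds at all the chosen points for all $\psi\in\cL_{K+1}$, with $2\eps$ in place of $\eps$.

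If $|z-z'|\le1$, then $R_z/R_{z'}$ and $M_z/M_{z'}$ are $1+o(1)$. So for $\psi\in\cL_K$ we can write $\int\psi\,d\mu_z=\int\psi'\,d\mu_{z'}$, where $\psi'\in\cL_{K+1}$ and $J(\psi')=J(\psi)+o(1)$ uniformly. Since $\eps$ is arbitrary, the lemma follows. \qed

\section{Proofs for the Topological and Geometric Lemmas}\label{sec:topo}

\subsection{Proof of Lemma \ref{lem:scales}}

We use the Federer--Fleming projection in the following form \cite[Proposition 3.1]{DS}. Let $E\subset\R^d$ be a compact set with finite Hausdorff measure $\cH^k(E)$, and take a grid of closed cubes of side $s$. There is a Lipschitz map $\varphi$ that sends every grid cube $G$ into itself, sends $E$ into the $k$-skeleton, and satisfies
\[
\cH^k(\varphi(E\cap G))\le C\,\cH^k(E\cap G),\qquad C=C(d).
\]

The straight-line homotopy to $\varphi$ stays inside the cubes that meet $E$. So a $k$-cycle in $E$ is homologous, within distance $\sqrt d\,s$ of $E$, to a cellular cycle of the grid. A $k$-face has a nonzero coefficient only if it is contained in $\varphi(E)$. In that case, the cubes containing the face meet $E$ in measure at least $cs^k$. We call such a face \emph{heavy}.

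Let $E_0$ be the $k$-skeleton of the union of the cubes, in a grid of side $r$, that meet $\cU(\cP,r)$. Take a class that is still nonzero at radius $D$. In $\cU(\cP,Cr)$ it is represented by a cycle in $E_0$. Each point of $\cP$ accounts for a bounded number of faces of $E_0$, all within distance $Cr$ of it.

Project $E_0$ to the grid of side $s$, and let $h$ be the number of heavy faces. Each of them has at least $c(s/r)^k$ points of $\cP$ within distance $Cs$. In $\cU(\cP,Cs)$, the class is represented by a cycle in their union $E_1$, and $\cH^k(E_1)=hs^k$.

Now project $E_1$ to a grid of side $C'(h+1)^{1/k}s$. If $C'$ is large, there are no heavy faces. The class therefore vanishes in $\cU(\cP,C(h+1)^{1/k}s)$, which shows that $D<C(h+1)^{1/k}s$. For $s\le cD$ this gives $h\ge c(D/s)^k$. A fixed fraction of the heavy faces are far enough apart for the balls of radius $Cs$ around them to be disjoint. \qed

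\subsection{Proof of Lemma \ref{lem:polygon}}

The set $\cU(\cP,b)$ deformation retracts onto the alpha complex \cite{Ed}. This is a subcomplex of the Delaunay triangulation whose edges have length at most $2b$. Its first homology is generated by simple closed polygons. One of them, $\Gamma$, is nontrivial in $\cU(\cP,tb)$.

The region bounded by $\Gamma$ is then not contained in $\cU(\cP,tb)$. So it contains a point $z$ with $\dist(z,\cP)>tb$. Both endpoints of an edge of $\Gamma$ are farther than $tb$ from $z$, and the edge has length at most $2b$. Hence the whole edge is at distance at least $b\sqrt{t^2-1}$ from $z$. \qed

\subsection{Proof of Lemma \ref{lem:circle}}

The profile $p$ is negative on $[0,r_1)$ and positive on $(r_1,\sqrt2)$, where $r_1=\sqrt{1-4\lambda}>\frac34$. Write $p_+$ and $p_-$ for its positive and negative parts, and extend $p_+$ by zero to negative arguments. Let $s(x)$ be the signed distance to $\Gamma$, negative inside. Define
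\[
\psi(x)=\frac m{2\pi}\Big[p_+\Big(1+\frac{s(x)}a\Big)-p_-\Big(\frac{|x|}a\Big)\Big].
\]
Since $\Gamma$ encloses $B_a$, we have $s(x)\le|x|-a$. So the two terms are never both nonzero. The stated sign, support, value on $\Gamma$ and Lipschitz constant follow from $p(1)=\lambda$ and $|p'|\le\frac12$.

We use Sz.-Nagy's inequality for parallel curves \cite{SN,Ha}. For a simple closed polygon of length $L$, and almost every $t$ greater than minus the inradius, the level set $\{s=t\}$ has length at most $L+2\pi t$. Put $e=L-2\pi a\ge0$. For almost every $r>0$, the level set $\{1+s/a=r\}$ then has length at most $2\pi ar+e$. The coarea formula and \eqref{eq:profile} give
\[
\int\psi\le\frac{m\,a\,e}{2\pi}I_0,\qquad\frac12\int|\nabla\psi|^2\le\frac{\lambda m^2}{4\pi}+\frac{m^2e}{8\pi^2a}I_1,
\]
where $I_0=\int_{r_1}^{\sqrt2}p\,dr$ and $I_1=\int_{r_1}^{\sqrt2}(p')^2\,dr$. Therefore
\[
\frac{mL}{2\pi a}\cdot\frac{\lambda m}{2\pi}-J(\psi)\ge\frac{\lambda m^2}{4\pi}+\frac{m^2e}{4\pi^2a}\Big(\lambda-\frac{I_1}2-\frac{2\pi a^2}mI_0\Big).
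\]

On $[r_1,\sqrt2]$ the function $p$ rises from $0$ to $\lambda$ and then falls back to $0$. Hence $I_1\le\frac12\int_{r_1}^{\sqrt2}|p'|=\lambda$. It is convex on each of these two pieces, so $I_0\le\frac\lambda2(\sqrt2-r_1)\le\frac\lambda3$. By hypothesis $2\pi a^2/m\le\frac43$. The last bracket is thus at least $\lambda(1-\frac12-\frac49)=\lambda/18$, which is the required inequality.

Finally, suppose that $e\to0$. The convex hull of $\Gamma$ contains $B_a$ and has perimeter at most $2\pi a+e$, so it lies in $B_{a+o(1)}$. Hence $s(x)-(|x|-a)\to0$ uniformly. This gives both convergence statements. \qed

\subsection{Proof of Theorem \ref{thm:order} for the Vietoris--Rips filtration}

By \eqref{eq:CR}, for $t\ge1$ we have the inclusions
\[
\cC(\cP,r)\subset\cR(\cP,r)\subset\cR(\cP,tr)\subset\cC(\cP,2tr)
\]
and
\[
\cR(\cP,r)\subset\cC(\cP,2r)\subset\cC(\cP,2tr)\subset\cR(\cP,2tr).
\]
If a composite is nonzero on $H_k$, then so is its middle map. So a bar of ratio larger than $2t$ in either filtration gives a bar of ratio larger than $t$ in the other, as in \cite{BKS}. Since $T_k(n)\to\infty$, both bounds transfer from the \cech filtration. \qed

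\section{Conclusion}

For independent points, the most persistent cycle of noise is found by minimizing a number of points. For a Coulomb gas it is found by minimizing an energy, and this changes the growth rate in every dimension and degree. In the plane the minimization can be solved exactly. The answer ignores the density of the points, as in the independent case, but it remembers the strength of their interaction.

This matters for topological inference. A threshold calibrated on independent samples is asymptotically too high for a Coulomb gas by a power of $\log n$. It would discard cycles far more persistent than any the gas produces by chance. In the other direction, Theorem \ref{thm:lln} shows that a single bar gives a consistent estimate of $\beta$, with no knowledge of the potential.

Several questions remain open. We have not proved a law of large numbers for $d\ge3$ or for the Rips filtration, and we have no result on the fluctuations of $\Pi_k(n)$. Our window stays away from the boundary of $\Sigma$, where a different variational problem arises. Finally, it is natural to ask whether the constant $2/(\pi\sqrt{2\log2-1})$ also governs the bulk eigenvalues of complex matrices with independent non-Gaussian entries.

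\end{document}
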